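\documentclass[12pt,reqno]{amsart}
\usepackage[scale=0.86]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}

\title[Branching with collisions: explosion and exit problems]{Continuous-state branching processes with collisions: explosion, exit problems and the boundary at infinity}
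\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous-state branching process with collisions (CBC) is governed by a branching mechanism $\Psi$ and a (sub)critical collision mechanism $\Sigma$. Foucart and Vidmar expressed its first passage times below a level through the diffusion $V$ with generator $h\mapsto\Sigma h''+(\Sigma'+\Psi)h'$, provided that the CBC does not explode, and left open the classification of the boundary $\infty$. We remove this proviso and settle the classification for every pair $(\Sigma,\Psi)$. The boundary $\infty$ of the CBC is natural, entrance, exit or regular exactly when the boundary $0$ of $V$ is. In particular, explosion is decided by an explicit integral test. The Feller extensions of the CBC without negative jumps are in bijection with the conservative local boundary conditions for $V$, and the set of times at which an extension is infinite has the law of the zero set of $V$. We also solve the two-sided exit problem.
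\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider a population in which individuals reproduce independently and in which pairs of individuals also collide, a collision leaving on average no more mass than it consumes. Large reproduction events may drive the population to infinity in finite time. Collisions occur at a quadratic rate and work against this, either through a negative drift or, in the critical case, through their fluctuations alone. One would like to know when explosion takes place, whether the population can come back from infinity, and how long it takes to cross a given level.

The continuous-state model for this situation is due to Foucart and Vidmar \cite{FV}. Their formulas for first passage and extinction times, and their Laplace duality, are proved for processes that do not explode. They give sufficient conditions for non-explosion and leave open the classification of $\infty$ \cite[Section 1.4 and Remark 6.3]{FV}. The purpose of this article is to answer the three questions above with no restriction on the mechanisms.

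\subsection{The process and its companion diffusion}
The branching and collision mechanisms are the functions on $[0,\infty)$
\begin{align*}
\Psi(x)&=\frac{\sigma^2}{2}x^2-\mu x+\int_0^\infty\big(e^{-xu}-1+xu\one_{\{u\le1\}}\big)\pi(\dd u),\\
\Sigma(x)&=\frac{\varsigma^2}{2}x^2+\frac c2x+\int_0^\infty\big(e^{-xu}-1+xu\big)\eta(\dd u),
\end{align*}
where $\sigma,\varsigma,c\ge0$, $\mu\in\mathbb R$, $\int(1\wedge u^2)\pi(\dd u)<\infty$, $\int(u\wedge u^2)\eta(\dd u)<\infty$ and $\Sigma\not\equiv0$. Let $\mathrm L^\Sigma$ and $\mathrm L^\Psi$ be the generators of the L\'evy processes without negative jumps that have these Laplace exponents. The \emph{minimal} $\mathrm{CBC}(\Sigma,\Psi)$, denoted $Z$, is constructed in \cite{FV} from a stochastic equation. It has generator
\[
\mathscr Lf(z)=z^2\mathrm L^\Sigma f(z)+z\mathrm L^\Psi f(z)
\]
and stays at $\infty$ after exploding. Its companion is the diffusion $V$ with generator
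\[
\G h=(\Sigma h')'+\Psi h'\quad\text{on }(0,\infty).
\]
We link the two by the Markov kernel $\Lambda$ on $[0,\infty]$ given by
\begin{equation}\label{Lambda}
\Lambda g(z)=\int_0^\infty ze^{-zx}g(x)\,\dd x\quad(0<z<\infty),\qquad \Lambda g(0)=g(\infty),\qquad\Lambda g(\infty)=g(0).
\end{equation}

\subsection{Highlights}
We show in Theorem \ref{thm:explosion} that $Z$ explodes with positive probability if and only if
\begin{equation}\label{E}
\cE:=\int_0^1\dd x\int_0^x\frac{\dd y}{\Sigma(y)}\exp\Big(\int_y^x\frac{\Psi(u)}{\Sigma(u)}\dd u\Big)<\infty .
\end{equation}
The sufficient conditions for non-explosion in \cite{FV} turn out not to be necessary (Example \ref{ex:gap}). Theorem \ref{thm:down} gives the law of the downward passage times of every CBC, and Theorem \ref{thm:two} solves the exit problem from an interval, which also yields the upward passage times. Theorem \ref{thm:ext} describes all Feller extensions without negative jumps. The process can start from infinity and enter $(0,\infty)$ continuously if and only if
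\begin{equation}\label{N}
\cN:=\int_0^1\frac{\dd x}{\Sigma(x)}\int_0^x\dd y\,\exp\Big(-\int_y^x\frac{\Psi(u)}{\Sigma(u)}\dd u\Big)<\infty .
\end{equation}

The method is to use $\mathscr L\Lambda=\Lambda\G$ as an intertwining relation. When Dynkin's formula is applied to $\Lambda h$, explosion contributes a single term, which is proportional to $h(0+)$. Suitable choices of $h$ then transfer boundary information from $V$ to $Z$.

\subsection{Literature overview and known cases}
The closest earlier results concern $\Sigma(x)=cx/2$, that is, Lambert's logistic branching process \cite{La}. Foucart \cite{F19} classified its boundary $\infty$ and constructed the reflected extension by approximation. In \cite{F21} he introduced $V$, proved the semigroup identity that we write as an intertwining, and identified the explosion time and the local time at $\infty$ with their counterparts for $V$. These two papers suggested the form of Theorems \ref{thm:explosion} and \ref{thm:ext}. They also allow $\Psi(0)<0$, which we, like \cite{FV}, do not consider. For general $\Sigma$ the same identity is in \cite[Proposition 2.20]{FV}, under the assumption that $V$ is recurrent, and the integration by parts in our Lemma \ref{lem:dynkin} comes from \cite[Lemma 5.4]{FV}.

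When $\eta=0$, Leman and Pardo \cite{LP} have an explosion test in the case where $-\Psi$ is the exponent of a subordinator. Ma and Zhou \cite{MZ} give Lyapunov conditions for branching with competition in a L\'evy environment. A general theory of Laplace duality is developed in \cite{FV25}. Foucart and Rebotier \cite{FR} construct Feller extensions and give boundary criteria for branching with a L\'evy--Khintchine drift; their class meets the CBCs only in the logistic case.

The shape of the formulas in Theorem \ref{thm:two} is classical for L\'evy processes \cite{KKR}, and Noba \cite{No} obtained it for general processes with one-sided jumps, with scale functions defined through excursion measures. What is new here is the identification of these objects for CBCs by an ordinary differential equation. Intertwinings of Markov semigroups are studied in \cite{RP} and are used to build Feller processes in \cite{BO}. The description of extensions through the resolvent at the boundary point is in the spirit of \cite{Ro}.

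\subsection{Article structure}
Section \ref{sec:main} states the results. Section \ref{sec:tools} contains the tools common to all proofs. Explosion is treated in Section \ref{sec:explosion}, passage times in Section \ref{sec:passage}, extensions in Section \ref{sec:ext} and the explicit tests in Section \ref{sec:tests}.

\section{Main results}\label{sec:main}

\subsection{Setting}\label{sec:setting}
For $x\in(0,\infty)$ and $z\in[0,\infty)$ put
\[
e_x(z)=e^{-xz},\qquad \ell(x,z)=\mathscr Le_x(z)=\big(z^2\Sigma(x)+z\Psi(x)\big)e^{-xz},
\]
and $e_x(\infty)=\ell(x,\infty)=0$. Call \emph{solution} any c\`adl\`ag, quasi-left continuous strong Markov process $(X,(\PP_z)_{z\in[0,\infty]})$ on $[0,\infty]$, with $0$ absorbing, such that
\begin{equation}\label{MP}
e_x(X_t)-\int_0^t\ell(x,X_s)\,\dd s,\quad t\ge0,\quad\text{is a martingale for every }x\in(0,\infty).
\end{equation}
The minimal process $Z$, with $\infty$ absorbing, is a solution \cite[Theorem 2.1, Corollary 3.1, Example 3.2]{FV}. For the process at hand we write $\zeta_a^-$ and $\zeta_b^+$ for the first entrance times into $[0,a]$ and $[b,\infty]$, and $\zeta_\infty=\zeta_\infty^+$. Quasi-left continuity gives $\zeta_\infty=\lim_n\zeta_n^+$ and $\zeta_0^-=\lim_n\zeta^-_{1/n}$. As in \cite{FV}, let
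\[
z^*=0\vee\limsup_{x\to\infty}\frac{-\Psi(x)}{\Sigma(x)}<\infty .
\]
If $z^*>0$, then $Z$ started above $z^*$ stays above $z^*$ \cite[Proposition 2.2]{FV}.

We turn to the diffusion. With $Q(x)=\int_1^x\Psi(u)\Sigma(u)^{-1}\dd u$, its scale and speed measures are
\[
S_V(\dd x)=\frac{e^{-Q(x)}}{\Sigma(x)}\dd x,\qquad M_V(\dd x)=e^{Q(x)}\dd x .
\]
We write $Dh=\dd h/\dd S_V=\Sigma e^Qh'$, so that $\G h=\dd(Dh)/\dd M_V$. The integrals \eqref{E} and \eqref{N} are Feller's tests at $0$:
\[
\cE=\int_0^1S_V(0,x]\,M_V(\dd x),\qquad\cN=\int_0^1M_V(0,x]\,S_V(\dd x).
\]
They give the type of $0$ as in Table \ref{table}. The boundary $\infty$ of $V$ is always exit or natural, because $\int^\infty M_V(x,\infty)S_V(\dd x)=\infty$ \cite[Lemma 6.1]{FV}. It is exit exactly under Grey's condition, $\Psi(\infty)=\infty$ and $\int^\infty\dd x/\Psi(x)<\infty$ \cite[Section 5.3]{FV}.

Consider $\G$ on the functions $h\in C[0,\infty]\cap C^2(0,\infty)$ such that $\G h$ extends continuously to $[0,\infty]$, vanishes at each exit or natural boundary and, if $0$ is regular, satisfies
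\begin{equation}\label{BC}
\gamma\,\G h(0)=Dh(0+).
\end{equation}
Here $\gamma\in[0,\infty]$ is a parameter, and $\gamma=\infty$ means $\G h(0)=0$. This operator generates a conservative Feller process on $[0,\infty]$ with continuous paths \cite[Theorem 8.1.1]{EK}, which we call a \emph{$\G$-diffusion}. There is only one unless $0$ is regular. In that case $0$ is reflecting for $\gamma=0$, sticky for $0<\gamma<\infty$ and absorbing for $\gamma=\infty$. The laws of $V$ are denoted $\bP_x$, its hitting times $T_y$, and $\bP_{\Lambda(z)}$ is its law when $V_0$ has distribution $\Lambda(z,\cdot)$.

For $\theta>0$, let $h_\theta^+$ and $h_\theta^-$ be positive solutions of $\G h=\theta h$ on $(0,\infty)$, respectively increasing and decreasing. If $0$ is regular we require $h_\theta^+(0+)=0$. Both are then unique up to a factor. When $\cE<\infty$ we normalize $h^-_\theta(0+)=1$, so that $h_\theta^-(x)=\bE_x[e^{-\theta T_0}]$.

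\subsection{Explosion}

\begin{theorem}[Explosion]\label{thm:explosion}
Let $z\in(0,\infty)$.
\begin{enumerate}[(i)]
\item $\PP_z(\zeta_\infty<\infty)>0$ if and only if $\cE<\infty$. The law of $\zeta_\infty$ under $\PP_z$ is that of $T_0$ under $\bP_{\Lambda(z)}$.
\item For every $t\ge0$ and every bounded Borel function $g$ on $[0,\infty]$,
\[
\EE_z[\Lambda g(Z_t)]=\bE_{\Lambda(z)}[g(V_{t\wedge T_0})].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Lambda\one_{\{\infty\}}=\one_{\{0\}}$, part (ii) shows that the extinction time of $Z$ has the law of the hitting time of $\infty$ by $V_{\cdot\wedge T_0}$ under $\bP_{\Lambda(z)}$. So extinction in finite time has positive probability if and only if Grey's condition holds. This is \cite[Theorem 2.11]{FV} without the hypothesis of non-explosion.
\end{remark}

\subsection{First passage times}

\begin{theorem}[Downward passage]\label{thm:down}
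Let $\theta>0$ and $f_\theta=\Lambda h_\theta^+$. For every minimal CBC and $z^*<a\le z<\infty$,
\begin{equation}\label{down}
\EE_z\big[e^{-\theta\zeta_a^-}\big]=\frac{f_\theta(z)}{f_\theta(a)}.
\end{equation}
If $\cE<\infty$, then with $\varphi_\theta=\Lambda h_\theta^-$,
\begin{equation}\label{joint}
\EE_z\big[e^{-\theta\zeta_\infty};\zeta_\infty<\zeta_a^-\big]=\varphi_\theta(z)-\frac{f_\theta(z)}{f_\theta(a)}\varphi_\theta(a).
\end{equation}
\end{theorem}

For non-explosive processes, \eqref{down} is \cite[Theorem 2.8]{FV}. To treat upward passage, let $H_\theta^x$, for $x\in(0,\infty)$, be the solution of $\G H=\theta H$ with $H(x)=1$ and $H'(x)=0$.

\begin{theorem}[Two-sided exit]\label{thm:two}
Let $\theta>0$. For each $z\in(z^*,\infty)$ there is a unique measure $W_\theta(z,\cdot)$ on $(z,\infty)$ such that
\begin{equation}\label{W}
\int e^{-xy}\,W_\theta(z,\dd y)=\frac1\theta\int_x^\infty e^{-zy}\,(H_\theta^x)'(y)\,\dd y<\infty,\qquad x>0.
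\end{equation}
It charges every open subinterval of $(z,\infty)$. For $z^*<a<z<b<\infty$,
\begin{align}
p:=\EE_z\big[e^{-\theta\zeta_a^-};\zeta_a^-<\zeta_b^+\big]&=\lim_{\epsilon\downarrow0}\frac{W_\theta(z,[b-\epsilon,b))}{W_\theta(a,[b-\epsilon,b))},\label{two1}\\
\EE_z\big[e^{-\theta\zeta_b^+};\zeta_b^+<\zeta_a^-\big]&=1+\theta W_\theta(z,(z,b))-p\,\big(1+\theta W_\theta(a,(a,b))\big),\label{two2}
\end{align}
and for Borel $A\subset(a,b)$,
\begin{equation}\label{two3}
\EE_z\int_0^{\zeta_a^-\wedge\zeta_b^+}e^{-\theta t}\one_A(Z_t)\,\dd t=p\,W_\theta(a,A)-W_\theta(z,A).
\end{equation}
\end{theorem}

\begin{remark}
Letting $a\downarrow z^*$ in \eqref{two2} gives $\EE_z[e^{-\theta\zeta_b^+}]$. If the two measures in \eqref{two1} have positive continuous densities near $b$, then $p$ is the ratio of these densities at $b$. We neither use nor claim such regularity.
\end{remark}

\subsection{Classification of the boundary at infinity}
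A \emph{Feller extension} is a conservative Feller process on the compact space $[0,\infty]$, without negative jumps, which has the law of $Z$ when stopped at $\zeta_\infty$. In particular it can leave $\infty$ only continuously.

\begin{theorem}[Feller extensions]\label{thm:ext}
For each $\G$-diffusion $V$, with semigroup $(\sP_t)$, there is a unique Feller semigroup $(P_t)$ on $C[0,\infty]$ such that
\begin{equation}\label{inter}
P_t\Lambda=\Lambda\sP_t,\qquad t\ge0.
\end{equation}
The associated process $X$ is a Feller extension, and $V\mapsto X$ is a bijection from the $\G$-diffusions onto the Feller extensions. Moreover:
\begin{enumerate}[(i)]
\item For $z\in[0,\infty]$, the random closed set $\{t:X_t=\infty\}$ has under $\PP_z$ the law of $\{t:V_t=0\}$ under $\bP_{\Lambda(z)}$.
\item Let $\theta>0$. If $0$ is regular and $\gamma<\infty$, let $h$ solve $\G h=\theta h$ with $h(0+)=1$ and $Dh(0+)=\gamma\theta$. Otherwise let $h=h_\theta^+$. Then, with $h(0)=h(0+)$,
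\[
\EE_z\big[e^{-\theta\zeta_a^-}\big]=\frac{\Lambda h(z)}{\Lambda h(a)},\qquad z^*<a<z\le\infty .
\]
\end{enumerate}
Consequently the boundary $\infty$ of the CBC is classified by Table \ref{table}.
\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{c|c|l}
Condition & $0$ for $V$, $\infty$ for the CBC & Feller extensions\\\hline
$\cE=\infty,\ \cN=\infty$ & natural & one; $\infty$ inaccessible and absorbing\\
$\cE=\infty,\ \cN<\infty$ & entrance & one; $\infty$ inaccessible and left at once\\
$\cE<\infty,\ \cN=\infty$ & exit & one; $\infty$ accessible and absorbing\\
$\cE<\infty,\ \cN<\infty$ & regular & one for each $\gamma\in[0,\infty]$; $\infty$ accessible,\\
&& and left at once if $\gamma<\infty$
\end{tabular}
\vspace{2mm}
\caption{The boundary $0$ of $V$ and the boundary $\infty$ of the CBC}\label{table}
\end{table}

The next statement removes the hypothesis of non-explosion from \cite[Proposition 2.18]{FV}. Let $U$ be the diffusion with generator $\mathscr Ag=\Sigma g''-\Psi g'$. Its boundary $0$ is regular exactly when that of $V$ is.

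\begin{corollary}[Laplace duality]\label{cor:dual}
For every minimal CBC,
\[
\EE_z\big[e^{-xZ_t}\big]=\bE_x\big[e^{-zU_t}\big],\qquad x,z\in(0,\infty),\ t\ge0,
\]
where $U$ is reflected at $0$ if $0$ is regular. In the regular case, the same identity holds between the extension with $\gamma=0$ and $U$ absorbed at $0$.
\end{corollary}

\subsection{Explicit tests and examples}
The double integrals simplify according to the behavior at $0$ of
\[
\varrho(x)=-\frac{x\Psi(x)}{\Sigma(x)} .
\]

\begin{proposition}\label{prop:tests}\leavevmode
\begin{enumerate}[(i)]
\item Suppose $\liminf_{x\downarrow0}\varrho(x)>1$. Then $\infty$ is exit if $\int_{0+}\frac{\dd x}{-\Psi(x)}<\infty$, and natural otherwise.
\item Suppose $\limsup_{x\downarrow0}\varrho(x)<1$. If $S_V(0,1]<\infty$, then $\infty$ is regular. If $S_V(0,1]=\infty$, it is entrance when $\int_{0+}\frac{x\,\dd x}{\Sigma(x)}<\infty$, and natural otherwise.
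\item Suppose $\varrho\equiv1$. Then $\infty$ is exit if $\int_{0+}\frac{x\log(1/x)}{\Sigma(x)}\dd x<\infty$, and natural otherwise.
\end{enumerate}
\end{proposition}

\begin{example}[Subcritical collisions]
If $c>0$, then $\varrho(0+)=0$ and $\int_{0+}x\Sigma(x)^{-1}\dd x<\infty$. Hence $\infty$ is regular if $S_V(0,1]<\infty$, and entrance otherwise. This is the dichotomy of \cite{F19}, now for arbitrary $\varsigma$ and $\eta$.
\end{example}

\begin{example}[Stable mechanisms]
Let $\Sigma(x)=dx^\alpha$ and $\Psi(x)=-d'x^\beta$, with $1<\alpha<2$, $0<\beta<1$ and $d,d'>0$. Then $\infty$ is entrance for $\beta>\alpha-1$ and exit for $\beta<\alpha-1$. For $\beta=\alpha-1$ we have $\varrho\equiv r:=d'/d$, and $\infty$ is
\[
\text{entrance if }r\le\alpha-1,\qquad\text{regular if }\alpha-1<r<1,\qquad\text{exit if }r\ge1 .
\]
In the regular case take $\gamma=0$ and put $\nu=(r+1-\alpha)/(2-\alpha)$. A change of variable shows that $V^{1-\alpha/2}$ is a multiple of a reflecting Bessel process of dimension $2-2\nu$. By Theorem \ref{thm:ext}(i) and \cite{MO}, under $\PP_\infty$ the set $\{t:X_t=\infty\}$ is the closed range of a $\nu$-stable subordinator.
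\end{example}

\begin{example}[Collisions that slow down an escape to infinity]\label{ex:gap}
By \cite[Proposition 2.6]{FV}, explosion requires both $S_V(0,1]<\infty$ and $\int_{0+}\dd x/(-\Psi(x))<\infty$. These two conditions together are not enough. For $1<k\le2$ let
\[
\bar\eta(u)=\frac{\log^{k-1}(e+u)}{(e+u)^2},\qquad\Phi(x)=\int_0^\infty(1-e^{-xu})\bar\eta(u)\,\dd u .
\]
The function $\bar\eta$ is decreasing and integrable. So $\Psi=-\Phi$ is a branching mechanism, and $\Sigma(x)=x\Phi(x)$ is a collision mechanism whose L\'evy measure has tail $\bar\eta$. We have $\varrho\equiv1$, $S_V(\dd x)=\dd x/\Phi(x)$ and $\Phi(x)\asymp x\log^k(1/x)$ near $0$. Both conditions therefore hold. Since $S_V(1,\infty)=\infty$, we even have $Z_t\to\infty$ almost surely \cite[Theorem 2.3(iii)]{FV}. Yet $\int_{0+}\log(1/x)\Phi(x)^{-1}\dd x=\infty$, so $Z$ does not explode.
\end{example}

\section{Exponential martingales and the kernel $\Lambda$}\label{sec:tools}

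We shall use that $\Sigma(x)/x$ and $\Psi(x)/x$ are nondecreasing, that $\Sigma(x)/x^2$ is nonincreasing, and that $\Sigma(x)+|\Psi(x)|\le C(1+x^2)$. Constants $C$ may change from line to line.

\subsection{Facts about the diffusion}
The following boundary values are classical; see \cite[Chapter II, No.~10]{BS}.
\begin{itemize}
\item $h_\theta^-(\infty)=0$, since $\infty$ is exit or natural.
\item If $\cE=\infty$, then $h_\theta^-(0+)=\infty$, and $h_\theta^+(0+)>0$ if and only if $\cN<\infty$.
\item If $\cE<\infty$, then $h_\theta^+(0+)=0$ and $Dh_\theta^+(0+)\in(0,\infty)$. The number $\kappa_\theta=-Dh_\theta^-(0+)\in(0,\infty]$ is finite if and only if $\cN<\infty$.
\end{itemize}
By \cite[Lemma 5.5]{FV}, which makes no assumption on explosion,
\begin{equation}\label{growth}
\Lambda h_\theta^+(z)<\infty,\qquad z>z^*.
\end{equation}
If $u\not\equiv0$ solves $\G u=\theta u$ on an interval, then $\dd(uDu)=(Du)^2\dd S_V+\theta u^2\dd M_V$. Thus $uDu$ is strictly increasing, and $u$ is monotone near each end of the interval.

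Let $\sR_\theta$ be the resolvent of a $\G$-diffusion. The killed operators
\[
\sP_t^0g(x)=\bE_x[g(V_t);t<T_0],\qquad\sR^0_\theta g=\int_0^\infty e^{-\theta t}\sP_t^0g\,\dd t
\]
do not depend on $\gamma$. For $g\in C[0,\infty]$, the strong Markov property gives on $(0,\infty]$
\begin{equation}\label{Vres}
\sR_\theta g=\sR_\theta^0g\quad\text{if }\cE=\infty,\qquad\qquad\sR_\theta g=\sR^0_\theta g+h_\theta^-\,\sR_\theta g(0)\quad\text{if }\cE<\infty .
\end{equation}
Hence $h=\sR_\theta^0g$ is a bounded $C^2$ solution of $\theta h-\G h=g$ on $(0,\infty)$, with $\theta h(\infty)=g(\infty)$, and with $h(0+)=0$ if $\cE<\infty$.

Let $\cK$ be the space of $g\in C[0,\infty]$ that are constant near $0$ and near $\infty$. If $g\in\cK$, then near each end $\sR_\theta^0g$ differs by a constant from a solution of $\G u=\theta u$. It is therefore monotone there, and its derivative is integrable on $(0,\infty)$.

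\subsection{Three lemmas}
Note that $\Lambda$ is a positive contraction of $C[0,\infty]$ with $\Lambda1=1$. It is injective by uniqueness of Laplace transforms.

\begin{lemma}\label{lem:dense}
$\Lambda\cK$ is dense in $C[0,\infty]$.
\end{lemma}
\begin{proof}
For a probability density $\rho\in C_c^\infty(0,\infty)$, the function $h_\rho=\int_0^\cdot\rho$ is in $\cK$ and $\Lambda h_\rho=\int e_y\,\rho(y)\dd y$. As the support of $\rho$ shrinks to $x$, this tends uniformly to $e_x$. The span of $1$ and the $e_x$ is dense by the Stone--Weierstrass theorem.
\end{proof}

\begin{lemma}\label{lem:jumps}
A solution has no negative jumps.
\end{lemma}
\begin{proof}
Let $0<b<z\le\infty$. For $x\ge1\vee(2/b)$ and $y\ge b$ we have $|\ell(x,y)|\le C_bx^2e^{-xb}$. Stopping \eqref{MP} at $\zeta_b^-\wedge t$ gives
\[
\EE_z\big[e^{-xX_{\zeta_b^-}};\zeta_b^-\le t\big]\le e^{-xb}(1+C_btx^2).
\]
So $\PP_z(X_{\zeta_b^-}\le b-\epsilon,\ \zeta_b^-\le t)\le e^{-x\epsilon}(1+C_btx^2)$, which tends to $0$ as $x\to\infty$. Thus $X_{\zeta_b^-}=b$ almost surely on $\{\zeta_b^-<\infty\}$. Apply this to all rational $b$, after all rational times, using the Markov property.
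\end{proof}

For $\lambda\ge0$, say that $h\in C^1(0,\infty)$ is \emph{$\lambda$-admissible} if $h'$ is locally absolutely continuous and
\[
\int_0^\infty e^{-zx}\big(|h'(x)|+|\G h(x)|\big)\dd x<\infty\qquad\text{for all }z>\lambda .
\]
Then $h(0):=h(0+)$ exists, and Fubini's theorem gives
\begin{equation}\label{mix}
\Lambda h(z)=h(0)+\int_0^\infty e_x(z)h'(x)\,\dd x,\qquad z\in(\lambda,\infty].
\end{equation}
In particular $\Lambda h$ is bounded and continuous on $[a,\infty]$ for each $a>\lambda$. By \eqref{growth}, $h_\theta^+$ is $z^*$-admissible. If $\cE<\infty$, then $h_\theta^-$ is $0$-admissible.

\begin{lemma}\label{lem:dynkin}
Let $h$ be $\lambda$-admissible. Then
\begin{equation}\label{ibp}
\int_0^\infty\ell(x,z)h'(x)\,\dd x=\Lambda\G h(z),\qquad z\in(\lambda,\infty).
\end{equation}
Let $X$ be a solution, $\theta>0$, $\lambda<a<z$, and let $\tau\le\zeta_a^-$ be a stopping time. Assume either that $z<b<\infty$ and $\tau\le\zeta_b^+$, or that $h$ vanishes near $0$ (in which case $z=\infty$ is allowed). Then
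\begin{equation}\label{dynkin}
\Lambda h(z)=\EE_z\big[e^{-\theta\tau}\Lambda h(X_\tau)\big]+\EE_z\int_0^\tau e^{-\theta t}\Lambda(\theta h-\G h)(X_t)\,\dd t .
\end{equation}
\end{lemma}
\begin{proof}
Since $(\Sigma h')'=\G h-\Psi h'$, the function $x\mapsto e^{-zx}\Sigma(x)h'(x)$ and its derivative are integrable on $(0,\infty)$. So this function has limits at both ends, and the limit at $\infty$ is zero. The limit at $0$ is zero too, because $h'$ is integrable near $0$ while $1/\Sigma$ is not. Therefore
\[
\int_0^\infty e^{-zx}(\Sigma h')'(x)\,\dd x=z\int_0^\infty e^{-zx}\Sigma(x)h'(x)\,\dd x,
\]
which gives \eqref{ibp}.

For fixed $x$ the function $\ell(x,\cdot)$ is bounded, so \eqref{MP} and optional stopping yield
\begin{equation}\label{onex}
e_x(z)=\EE_z\big[e^{-\theta\tau}e_x(X_\tau)\big]+\EE_z\int_0^\tau e^{-\theta t}\big(\theta e_x(X_t)-\ell(x,X_t)\big)\dd t .
\end{equation}
By Lemma \ref{lem:jumps}, $X\ge a$ up to and including time $\tau$. Fix $a'\in(\lambda,a)$. The bound $|\ell(x,y)|\le Ce^{-a'x}$ holds for $x>0$ and $y\in[a,b]$. For each $\epsilon>0$, such a bound also holds for $x\ge\epsilon$ and $y\in[a,\infty]$. Under either assumption we may thus integrate \eqref{onex} against $h'(x)\dd x$ and apply Fubini's theorem. Add $h(0)$ times the identity $1=\EE_z[e^{-\theta\tau}]+\EE_z\int_0^\tau\theta e^{-\theta t}\dd t$, and use \eqref{mix} and \eqref{ibp}. When $h$ vanishes near $0$, both sides of \eqref{ibp} vanish at $z=\infty$, so visits to $\infty$ are covered.
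\end{proof}

\section{Explosion: proof of Theorem \ref{thm:explosion}}\label{sec:explosion}

In this section $X$ is any solution, and
\[
P_t^0F(z)=\EE_z[F(X_t);t<\zeta_\infty],\qquad R_\theta^0F=\int_0^\infty e^{-\theta t}P_t^0F\,\dd t .
\]

\begin{lemma}\label{lem:key}
Let $h\in C^2(0,\infty)$ have an integrable derivative. Suppose that $g=\theta h-\G h$ is bounded and tends to $\theta h(\infty)$ at $\infty$. Then
\begin{equation}\label{key}
\Lambda h(z)=h(0+)\,\EE_z\big[e^{-\theta\zeta_\infty}\big]+R_\theta^0\Lambda g(z),\qquad z\in(0,\infty).
\end{equation}
\end{lemma}
\begin{proof}
The function $h$ is $0$-admissible and $\Lambda h\in C[0,\infty]$. Apply \eqref{dynkin} at $\tau_n=\zeta_{1/n}^-\wedge\zeta_n^+$. These times increase to $\tau=\zeta_0^-\wedge\zeta_\infty$, and $X_{\tau_n}\to X_\tau$ on $\{\tau<\infty\}$. By bounded convergence,
\[
\Lambda h(z)=h(0+)\EE_z\big[e^{-\theta\zeta_\infty};\zeta_\infty<\zeta_0^-\big]+h(\infty)\EE_z\big[e^{-\theta\zeta_0^-};\zeta_0^-<\zeta_\infty\big]+\EE_z\int_0^\tau e^{-\theta t}\Lambda g(X_t)\,\dd t .
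\]
As $0$ is absorbing, the restriction in the first term can be dropped. As $\Lambda g(0)=\theta h(\infty)$, the last two terms add up to $R_\theta^0\Lambda g(z)$.
\end{proof}

\begin{lemma}\label{lem:time}
For $z\in(0,\infty)$ and $\theta>0$, we have $\EE_z[e^{-\theta\zeta_\infty}]=\bE_{\Lambda(z)}[e^{-\theta T_0}]$.
\end{lemma}
\begin{proof}
If $\cE<\infty$, take $h=h_\theta^-$ in \eqref{key}.

If $\cE=\infty$, the right-hand side is zero, and $h_\theta^-$ decreases from $\infty$ to $0$. Choose a concave nondecreasing $\chi\in C^2[0,\infty)$ with $\chi(0)=0$, linear near $0$ and equal to $1$ on $[1,\infty)$. Put $u=h_\theta^-/n$ and $h_n=\chi(u)$. Then $h_n$ is monotone, $h_n(0+)=1$, $h_n(\infty)=0$, and
\[
\theta h_n-\G h_n=\theta\big(\chi(u)-u\chi'(u)\big)-\Sigma\,\chi''(u)(u')^2\ge0 .
\]
This function equals $\theta$ near $0$ and vanishes near $\infty$, so Lemma \ref{lem:key} applies and gives $\EE_z[e^{-\theta\zeta_\infty}]\le\Lambda h_n(z)$. As $n\to\infty$, $h_n\to0$ boundedly on $(0,\infty)$. Hence $\zeta_\infty=\infty$ almost surely.
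\end{proof}

\begin{lemma}\label{lem:killed}
On bounded Borel functions, $P_t^0\Lambda=\Lambda\sP_t^0$ for all $t\ge0$. Every solution, stopped at $\zeta_\infty$, has the law of $Z$.
\end{lemma}
\begin{proof}
Let $g\in\cK$ and take $h=\sR_\theta^0g$ in \eqref{key}. The first term on the right vanishes: if $\cE<\infty$ because $h(0+)=0$, and if $\cE=\infty$ by Lemma \ref{lem:time}. So
\begin{equation}\label{killedres}
R_\theta^0\Lambda g=\Lambda\sR_\theta^0g
\end{equation}
on $(0,\infty)$. At $0$ both sides equal $g(\infty)/\theta$, and at $\infty$ both vanish. The functions $t\mapsto P_t^0\Lambda g(z)$ and $t\mapsto\Lambda\sP_t^0g(z)$ are right-continuous and have the same Laplace transform, so they agree. Since $\cK$ determines finite measures, the identity extends to bounded Borel $g$.

By Lemma \ref{lem:dense}, the kernels $P_t^0$ are the same for all solutions. They determine the transition function of the stopped process.
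\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:explosion}}:
Part (i) is Lemma \ref{lem:time}, since $0$ is accessible for $V$ exactly when $\cE<\infty$. For (ii), Lemmas \ref{lem:time} and \ref{lem:killed} give
\[
\EE_z[\Lambda g(Z_t)]=P_t^0\Lambda g(z)+g(0)\PP_z(\zeta_\infty\le t)=\Lambda\sP_t^0g(z)+g(0)\bP_{\Lambda(z)}(T_0\le t).\qed
\]

\section{Study of first passage times}\label{sec:passage}

\subsection{Downward passage: proof of Theorem \ref{thm:down}}
We may assume $a<z$. Let $h$ be a $z^*$-admissible solution of $\G h=\theta h$. Apply \eqref{dynkin} to $Z$ at $\zeta_a^-\wedge\zeta_n^+$ and let $n\to\infty$. Since $\Lambda h$ is bounded and continuous on $[a,\infty]$, and since $\infty$ is absorbing,
\[
\Lambda h(z)=\Lambda h(a)\,\EE_z\big[e^{-\theta\zeta_a^-}\big]+h(0+)\,\EE_z\big[e^{-\theta\zeta_\infty};\zeta_\infty<\zeta_a^-\big].
\]
For $h=h_\theta^+$ the last term is zero, because either $h_\theta^+(0+)=0$ or there is no explosion. This is \eqref{down}. When $\cE<\infty$, the choice $h=h_\theta^-$ then gives \eqref{joint}.\qed

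\subsection{Exit from an interval: proof of Theorem \ref{thm:two}}
Fix $\theta>0$ and drop it from $f_\theta$, $W_\theta$ and $H_\theta^x$. For $x>0$ set
\[
h^x=\theta^{-1}(H^x-1)\one_{(x,\infty)},\qquad w_x=\Lambda h^x .
\]
The function $H^x$ increases on $[x,\infty)$, since $H^xDH^x$ vanishes at $x$ and increases. It is a linear combination of $h_\theta^+$ and $h_\theta^-$. So $h^x$ is $z^*$-admissible, vanishes near $0$, and $w_x(z)$ is the right-hand side of \eqref{W}. Furthermore $\theta h^x-\G h^x=-\one_{(x,\infty)}$ almost everywhere, and $\Lambda\one_{(x,\infty]}=e_x$. For $z^*<a<z<\infty$ and any stopping time $\tau\le\zeta_a^-$, \eqref{dynkin} therefore reads
\begin{equation}\label{wx}
w_x(z)+\EE_z\int_0^\tau e^{-\theta t}e_x(Z_t)\,\dd t=\EE_z\big[e^{-\theta\tau}w_x(Z_\tau)\big].
\end{equation}

\begin{lemma}\label{lem:W}
For each $a\in(z^*,\infty)$ there is a unique measure $W(a,\cdot)$ on $(a,\infty)$ with Laplace transform $x\mapsto w_x(a)$. It charges every open subinterval.
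\end{lemma}
\begin{proof}
For $z>a$ define a measure on $(a,\infty)$ by
\[
m_z(A)=\frac{f(a)}{f(z)}\,\EE_z\int_0^{\zeta_a^-}e^{-\theta t}\one_A(Z_t)\,\dd t .
\]
If $z'>z$, the strong Markov property at $\zeta_z^-$ and \eqref{down} give $m_{z'}\ge m_z$. Let $W(a,\cdot)$ be the increasing limit of $m_z$ as $z\to\infty$. By \eqref{wx} with $\tau=\zeta_a^-$, and \eqref{down},
\[
\int e^{-xy}\,m_z(\dd y)=w_x(a)-f(a)\frac{w_x(z)}{f(z)} .
\]
Now $w_x(z)\le e^{-(z-a)x}w_x(a)$, while $f(z)\ge h_\theta^+(x/2)e^{-zx/2}$. So the last term tends to $0$, and monotone convergence identifies the Laplace transform. Uniqueness is clear. If $I\subset(a,\infty)$ is an open interval and $z\in I$, then $W(a,I)\ge m_z(I)>0$ by right-continuity of paths.
\end{proof}

We set $W(\infty,\cdot)=0$. The map $y\mapsto W(y,\cdot)$ is vaguely continuous on $(z^*,\infty)$, hence a kernel, because $y\mapsto w_x(y)$ is continuous.

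Fix $z^*<a<z<\infty$. For $b>z$ let $\tau=\zeta_a^-\wedge\zeta_b^+$, write $p(b)$ for the expectation in \eqref{two1}, and let $O_b(A)=\EE_z\int_0^\tau e^{-\theta t}\one_A(Z_t)\dd t$. Inverting the Laplace transforms in \eqref{wx} gives the identity of measures
\[
W(z,\cdot)+O_b=p(b)\,W(a,\cdot)+\EE_z\big[e^{-\theta\tau}W(Z_\tau,\cdot);\zeta_b^+<\zeta_a^-\big].
\]
The measure $O_b$ is carried by $(a,b)$ and the last term by $(b,\infty)$. Restriction to $(a,b)$ gives \eqref{two3}. Taking $A=(a,b)$ there, and using $\theta O_b((a,b))=1-\EE_z[e^{-\theta\tau}]$, gives \eqref{two2}. We also read off that
\[
W(z,\cdot)\le p(b)W(a,\cdot)\ \text{ on }(a,b),\qquad W(z,\cdot)\ge p(b)W(a,\cdot)\ \text{ on }[b,\infty).
\]
Use the first inequality at level $b$ and the second at level $b-\epsilon>z$:
\[
p(b-\epsilon)\le\frac{W(z,[b-\epsilon,b))}{W(a,[b-\epsilon,b))}\le p(b).
\]
Finally, a c\`adl\`ag path without negative jumps attains its supremum on compact intervals. So $\{\zeta_a^-<\zeta_b^+\}$ is the increasing union of the events $\{\zeta_a^-<\zeta_{b-\epsilon}^+\}$ as $\epsilon\downarrow0$. Hence $p(b-\epsilon)\to p(b)$, which proves \eqref{two1}.\qed

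\section{Feller extensions: proofs of Theorem \ref{thm:ext} and Corollary \ref{cor:dual}}\label{sec:ext}

Here $R_\theta^0$ is the killed resolvent of $Z$. When $\cE<\infty$, Lemma \ref{lem:time} says that $\varphi_\theta(z)=\EE_z[e^{-\theta\zeta_\infty}]$, and $\varphi_\theta(z)<1$ for finite $z$.

\subsection{The resolvent at the boundary}

\begin{lemma}\label{lem:n}
Suppose $\cE<\infty$, and let $\theta>0$ and $g\in\cK$. The following limits exist and are equal:
\begin{equation}\label{n}
\mathsf n_\theta(g):=\lim_{x\downarrow0}\frac{\theta\sR_\theta^0g(x)}{1-h_\theta^-(x)}=\lim_{z\to\infty}\frac{\theta R_\theta^0\Lambda g(z)}{1-\varphi_\theta(z)} .
\end{equation}
Every $\G$-diffusion satisfies, for some $\omega\in[0,1]$ not depending on $g$,
\begin{equation}\label{omega}
\theta\sR_\theta g(0)=\omega\,g(0)+(1-\omega)\,\mathsf n_\theta(g).
\end{equation}
Conversely, for given $\theta>0$ and $\omega\in[0,1]$, some $\G$-diffusion satisfies \eqref{omega} for all $g\in\cK$.
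\end{lemma}
\begin{proof}
Near $0$, the function $\theta\sR_\theta^0g-g(0)(1-h_\theta^-)$ solves $\G u=\theta u$ and tends to $0$. It thus equals $Ah_\theta^+$ there, for some constant $A$. By l'H\^opital's rule the first limit exists, and
\[
\mathsf n_\theta(g)=g(0)+A\,\frac{Dh_\theta^+(0+)}{\kappa_\theta}.
\]
By \eqref{killedres}, the second quotient in \eqref{n} is $\Lambda(\theta\sR_\theta^0g)(z)/\Lambda(1-h_\theta^-)(z)$. For each $\epsilon>0$, the interval $(\epsilon,\infty)$ contributes $O(e^{-\epsilon z})$ to both integrals, whereas the denominator is at least $(1-h_\theta^-(\epsilon/2))e^{-\epsilon z/2}$. So the second limit equals the first.

If $0$ is exit, then $\kappa_\theta=\infty$ and $\mathsf n_\theta(g)=g(0)=\theta\sR_\theta g(0)$. Thus \eqref{omega} holds for every $\omega$.

If $0$ is regular, let $h=\sR_\theta g$. By \eqref{Vres}, $Dh(0+)=\kappa_\theta\big(\mathsf n_\theta(g)/\theta-h(0)\big)$, and $\G h(0)=\theta h(0)-g(0)$. Condition \eqref{BC} is then \eqref{omega} with
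\[
\omega=\frac{\gamma\theta}{\gamma\theta+\kappa_\theta},
\]
which covers $[0,1]$ as $\gamma$ ranges over $[0,\infty]$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:exist}
For each $\G$-diffusion there is a unique Feller semigroup satisfying \eqref{inter}. The associated process is a solution and a Feller extension.
\end{lemma}
\begin{proof}
The main point is that, for $g\in\cK$,
\begin{equation}\label{pos}
\Lambda g\ge0\quad\Longrightarrow\quad\Lambda\sR_\theta g\ge0 .
\end{equation}
By continuity it is enough to check the conclusion on $(0,\infty)$. If $\cE=\infty$, then $\Lambda\sR_\theta g=R_\theta^0\Lambda g\ge0$ by \eqref{Vres} and \eqref{killedres}. If $\cE<\infty$, the same two formulas give
\begin{equation}\label{decomp}
\Lambda\sR_\theta g=R_\theta^0\Lambda g+\varphi_\theta\,\sR_\theta g(0).
\end{equation}
Here $g(0)=\Lambda g(\infty)\ge0$, and $\mathsf n_\theta(g)\ge0$ by the second limit in \eqref{n}. So $\sR_\theta g(0)\ge0$ by \eqref{omega}, and \eqref{pos} follows.

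Since $\Lambda$ is injective, we can define $R_\theta$ on $\Lambda\cK$ by $R_\theta\Lambda g=\Lambda\sR_\theta g$. It is positive and $\theta R_\theta1=1$, so $\theta R_\theta$ is a contraction. By Lemma \ref{lem:dense} it extends to a positive contraction of $C[0,\infty]$, and $R_\theta\Lambda=\Lambda\sR_\theta$ on $C[0,\infty]$ by continuity. The resolvent equation, and the convergence $\theta R_\theta F\to F$ as $\theta\to\infty$, hold for $F\in\Lambda C[0,\infty]$ because they hold for $\sR_\theta$. By density they hold for all $F$. The Hille--Yosida theorem provides a conservative Feller semigroup $(P_t)$ with resolvent $(R_\theta)$, and Laplace inversion gives \eqref{inter}. Uniqueness follows from Lemma \ref{lem:dense}.

Let $X$ be the associated process. It is c\`adl\`ag, strong Markov and quasi-left continuous. The state $0$ is absorbing, since $P_t\Lambda g(0)=\sP_tg(\infty)=g(\infty)=\Lambda g(0)$. By \eqref{inter}, if $h$ is in the domain of the generator of $V$, then $\Lambda h$ is in that of $X$, with image $\Lambda\G h$. Apply this to $h_\rho$ from Lemma \ref{lem:dense}. By \eqref{ibp}, the generator of $X$ maps $\int e_y\,\rho(y)\dd y$ to $\int\ell(y,\cdot)\rho(y)\dd y$. As the support of $\rho$ shrinks to $x$, these functions tend uniformly to $e_x$ and $\ell(x,\cdot)$. The generator is closed, so \eqref{MP} holds and $X$ is a solution. It is a Feller extension by Lemmas \ref{lem:jumps} and \ref{lem:killed}.
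\end{proof}

\begin{lemma}\label{lem:unique}
Every Feller extension is one of those of Lemma \ref{lem:exist}.
\end{lemma}
\begin{proof}
If $\cE=\infty$, the semigroup of an extension agrees with that of $Z$ at all finite starting points. The Feller property determines it at $\infty$, so there is at most one extension.

Let $\cE<\infty$, fix $\theta>0$, and let $R_\theta$ be the resolvent of a Feller extension. For $F\in C[0,\infty]$ and $a\in(0,\infty)$, the strong Markov property at $\zeta_\infty$ gives
\begin{equation}\label{Xres}
R_\theta F(a)=R_\theta^0F(a)+\varphi_\theta(a)R_\theta F(\infty).
\end{equation}
Put $q_a=\EE_\infty[e^{-\theta\zeta_a^-}]$. As there are no negative jumps, the strong Markov property at $\zeta_a^-$ gives
\[
\theta R_\theta F(\infty)=(1-q_a)\big(F(\infty)+\epsilon_a\big)+q_a\,\theta R_\theta F(a),\qquad|\epsilon_a|\le\sup_{[a,\infty]}|F-F(\infty)| .
\]
Substitute \eqref{Xres} and divide by $1-q_a\varphi_\theta(a)=(1-q_a)+q_a(1-\varphi_\theta(a))>0$. We obtain
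\[
\theta R_\theta F(\infty)=\omega_a\big(F(\infty)+\epsilon_a\big)+(1-\omega_a)\frac{\theta R_\theta^0F(a)}{1-\varphi_\theta(a)},\qquad\omega_a=\frac{1-q_a}{1-q_a\varphi_\theta(a)}\in[0,1].
\]
Let $a\to\infty$ along a sequence on which $\omega_a$ converges, say to $\omega$. By Lemma \ref{lem:n} there is a $\G$-diffusion such that $R_\theta\Lambda g(\infty)=\sR_\theta g(0)$ for all $g\in\cK$. Comparing \eqref{Xres} with \eqref{decomp} shows that $R_\theta\Lambda g=\Lambda\sR_\theta g$. By density, $R_\theta$ is the resolvent at $\theta$ of the extension built from this diffusion. One resolvent operator determines the generator, so the two processes have the same law.
\end{proof}

\subsection{Completion of the proofs}\leavevmode

\noindent\textbf{Proof of Theorem \ref{thm:ext}}:
The map $V\mapsto X$ is well defined and onto by Lemmas \ref{lem:exist} and \ref{lem:unique}. It is one-to-one because $\Lambda$ is injective. Being an identity between kernels, \eqref{inter} holds on bounded Borel functions.

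(i) The set $\{t:X_t=\infty\}$ is closed, since $X$ is right-continuous and has no negative jumps. For $0\le s_1\le t_1<s_2\le\dots\le t_k$, the Markov property shows that it misses $\bigcup_i[s_i,t_i]$ with probability
\[
P_{s_1}P^0_{t_1-s_1}P_{s_2-t_1}\cdots P^0_{t_k-s_k}1(z).
\]
Write $1=\Lambda1$ and move $\Lambda$ to the left by \eqref{inter} and Lemma \ref{lem:killed}. The result is
\[
\Lambda\sP_{s_1}\sP^0_{t_1-s_1}\sP_{s_2-t_1}\cdots\sP^0_{t_k-s_k}1(z),
\]
which is the corresponding probability for $\{t:V_t=0\}$. These avoidance probabilities determine the law of a random closed set.

(ii) If $0$ is regular and $\gamma<\infty$, then $h=h_\theta^-+Ah_\theta^+$ with $A=(\gamma\theta+\kappa_\theta)/Dh_\theta^+(0+)$. In all cases $h$ is positive and $z^*$-admissible, and it satisfies the boundary condition of $V$ at $0$. With a smooth cutoff, write $h=h_1+h_2$, where $h_1$ vanishes near $\infty$ and $h_2$ vanishes near $0$. Then $h_1$ is in the domain of the generator of $V$. So $\Lambda h_1$ is in that of $X$, and Dynkin's formula gives \eqref{dynkin} for $h_1$ with $\tau=\zeta_a^-$. Lemma \ref{lem:dynkin} gives the same for $h_2$. Adding the two yields $\Lambda h(z)=\Lambda h(a)\EE_z[e^{-\theta\zeta_a^-}]$.

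It remains to check Table \ref{table}. Accessibility is Theorem \ref{thm:explosion}. If $\cN=\infty$, or if $0$ is regular with $\gamma=\infty$, then $0$ is absorbing for $V$, so $\infty$ is absorbing for $X$ by (i). In the other cases $h(0)>0$, and (ii) gives $\EE_\infty[e^{-\theta\zeta_a^-}]=h(0)/\Lambda h(a)\to1$ as $a\to\infty$. So $X$ leaves $\infty$ at once.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:dual}}:
Take $g=\one_{(x,\infty]}$ in Theorem \ref{thm:explosion}(ii), or in \eqref{inter} for the extension with $\gamma=0$. The Laplace transform of the CBC at time $t$ is then
\[
\int_0^\infty ze^{-zy}\,\bP_y(V_t>x)\,\dd y .
\]
Siegmund duality for diffusions (\cite{CR}, \cite[Theorem 6.1]{F21}) states that $\bP_y(V_t>x)=\bP_x(U_t<y)$ for $x,y\in(0,\infty)$, where a regular boundary $0$ is absorbing for one of the two diffusions and reflecting for the other. The integral therefore equals $\bE_x[e^{-zU_t}]$.\qed

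\section{Explicit tests: proof of Proposition \ref{prop:tests}}\label{sec:tests}

By Theorem \ref{thm:ext} we only need to decide whether $\cE$ and $\cN$ are finite. Note that $Q(y)-Q(x)=\int_y^x\varrho(u)\,\dd u/u$.

(i) Choose $r>1$ and $\delta\in(0,1/2)$ such that, on $(0,2\delta]$, we have $\varrho\ge r$ and the concave function $-\Psi$ is positive and increasing. Then $e^{Q(y)}\ge Cy^{-r}$ near $0$ for some $C>0$, so $M_V(0,1]=\infty$ and $\cN=\infty$. By Tonelli's theorem, $\cE<\infty$ if and only if $\int_0^\delta J(y)\Sigma(y)^{-1}\dd y<\infty$, where
\[
J(y)=\int_y^{2\delta}\exp\Big(-\int_y^x\varrho(u)\frac{\dd u}u\Big)\dd x .
\]
Let $y\le\delta$ and $u\in[y,2y]$. Both $\Psi(u)/\Psi(y)$ and $(\Sigma(u)/u)/(\Sigma(y)/y)$ lie in $[1,2]$, whence
\[
\frac{\varrho(y)}{4y}\le\frac{\varrho(u)}u\le\frac{2\varrho(y)}y .
\]
As $\varrho(y)\ge1$, the contribution of $[y,2y]$ to $J(y)$ lies between $y/(4\varrho(y))$ and $4y/\varrho(y)$. The rest of $J(y)$ is at most
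\[
e^{-\varrho(y)/4}\int_{2y}^\infty\Big(\frac{2y}x\Big)^r\dd x\le\frac8{r-1}\,\frac y{\varrho(y)} .
\]
So $J(y)/\Sigma(y)\asymp1/(-\Psi(y))$, which proves (i).

(ii) On $(0,1]$ we have $\Psi(x)\le\Psi(1)x$ and $\Sigma(x)\ge\Sigma(1)x^2$. Hence $-C\le\varrho\le r$ near $0$, for some $C\geq0$ and $r<1$. For small $x$ this gives
\[
\frac x{1+C}\le e^{-Q(x)}M_V(0,x]\le\frac x{1-r} .
\]
Thus $M_V(0,1]<\infty$, and $\cN<\infty$ if and only if $\int_{0+}x\Sigma(x)^{-1}\dd x<\infty$. If $S_V(0,1]<\infty$, both $\cE$ and $\cN$ are finite. Otherwise $\cE=\infty$.

(iii) Here $M_V(\dd x)=\dd x/x$ and $S_V(\dd x)=x\,\dd x/\Sigma(x)$. So $\cN=\infty$ and $\cE=\int_0^1x\log(1/x)\Sigma(x)^{-1}\dd x$.\qed

\end{document}
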